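# An elementary computation of the homotopy groups of the Morita 3-category of abelian C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Faurot and Ferrer. An invertible 1-morphism embeds in the endomorphism algebra of a vector bundle, and linear algebra then shows that it is a bundle of matrix algebras. This removes all use of primitive ideal spaces and continuous-trace theory. We also give an elementary proof of the remaining deep ingredient, Serre's theorem that every torsion class in $H^3$ comes from a matrix bundle.

## 1. The theorem, earlier work, and what is new

Throughout, $S$ and $T$ are compact Hausdorff spaces. All C\*-algebras, homomorphisms and module actions are unital. The 3-category $\mathsf{AbC^*Alg}$ of [FF] has the following cells.

- Objects are the algebras $C(T)$, also written $T$.
- A 1-morphism $S\to T$ is a triple $(A,\phi,\psi)$ consisting of a C\*-algebra and $*$-homomorphisms $\phi:C(S)\to Z(A)$ and $\psi:C(T)\to Z(A)$.
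- A 2-morphism $(A,\phi,\psi)\Rightarrow(A',\phi',\psi')$ is an $A$–$A'$ correspondence satisfying $\phi(f)x=x\phi'(f)$ and $\psi(g)x=x\psi'(g)$.
- A 3-morphism is an adjointable bimodule map.

The composite of $(A,\phi,\psi)$ and $(B,\mu,\nu)$ along $T$ is $(A\otimes_TB,\phi\otimes1,1\otimes\nu)$. Here $A\otimes_TB$ is the quotient of $A\otimes_{\max}B$ by the relations $\psi(f)\otimes1=1\otimes\mu(f)$. The identity is $1_T=(C(T),\mathrm{id},\mathrm{id})$. Two 1-morphisms are *equivalent* if an invertible 2-morphism joins them. In particular, isomorphic triples are equivalent.

The set $\pi_0$ consists of objects modulo invertible 1-morphisms. The groups $\pi_1,\pi_2,\pi_3$ at $T$ consist of the invertible endomorphisms of $T$, $1_T$, $\mathrm{id}_{1_T}$, taken up to equivalence, isomorphism and equality respectively.

**Theorem** ([FF, Theorems A and B]).

- **(a)** $\pi_0$ consists of the homeomorphism classes of compact Hausdorff spaces.
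- **(b)** $\pi_1\cong H^3_{\rm tor}(T;\mathbb Z)\rtimes\operatorname{Homeo}(T)$, where $\Phi$ acts on cohomology by $(\Phi^{-1})^*$.
- **(c)** $\pi_2\cong\operatorname{Pic}(T)\cong H^2(T;\mathbb Z)$.
- **(d)** $\pi_3\cong C(T)^\times$.
- **(e)** The element $(\omega,\Phi)\in\pi_1$ acts on $\pi_2$ by $L\mapsto(\Phi^{-1})^*L$ and on $\pi_3$ by $f\mapsto f\circ\Phi^{-1}$.

Cohomology is Čech cohomology. It agrees with singular cohomology when $T$ has the homotopy type of a CW complex.

**Earlier work.** The proof in [FF] is the only one I know; I could not search for later ones. The difficulty lies in (b), which has two parts.

First, [FF] show that an invertible 1-morphism has continuous trace. They use the Dauns–Hofmann theorem, the Rieffel homeomorphism, results on spectra of centres and tensor products, Morita invariance of continuous trace, and semicontinuity of traces.

Second, they classify these algebras by citing the Dixmier–Douady classification [DD, RW], Fell's theorem on homogeneous algebras, and Serre's theorem [Gr, §1]. The standard proof of Serre's theorem analyses the homotopy type of a limit of the spaces $B\mathrm{PU}(r)$, using Bott periodicity and Eilenberg–Mac Lane spaces. See also [AS, §2].

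**What is new.** None of those results is assumed here. Two short arguments replace them.

1. Section 3 embeds an invertible 1-morphism and its inverse in one algebra $\Gamma(\operatorname{End}E)$. The structure theorem then follows from the fact that linear independence is an open condition.
2. Section 5.2 proves Serre's theorem by cancelling each extension obstruction with one explicit formula in direct sums and tensor products.

Section 5 proves only classical results of the kind that [FF] cite. A reader who grants those results can stop after Section 4.

**Borrowed ideas.** From [FF] I keep the comparison of centres, the split exact sequence, and the use of two semicontinuous dimensions with locally constant product. Proposition 1 is an analogue of the commutant theorem for Azumaya algebras [AG]. Section 5.1 is the classical cocycle construction [DD, Gr]. The strategy of modifying twisted bundles until they glue occurs in proofs of Gabber's theorem for affine schemes [Ga, Li]. I do not recall seeing formula (5) elsewhere.

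## 2. Textbook facts

Vector bundles are complex, have finite locally constant rank, and are given Hermitian metrics. A *matrix bundle* is a locally trivial bundle of C\*-algebras with fibres $M_r(\mathbb C)$, where $r\ge1$ is locally constant. Its transition functions take values in $\operatorname{Aut}M_r(\mathbb C)=\mathrm{PU}(r)$. We regard its section algebra $\Gamma(\mathcal A)$ as a 1-morphism with both central maps equal to $f\mapsto f1$.

**(F1)** Every vector bundle on $T$ is a summand of a trivial bundle. The finitely generated projective Hilbert $C(T)$-modules are the modules $\Gamma(E)$. Module maps between them are bundle maps, and hence are adjointable [Sw].

**(F2)** An $A$–$A'$ correspondence $X$ is invertible if and only if it is full and $A$ acts by an isomorphism onto $\mathcal K(X)$ [EKQR, Lemma 2.4; RW, Chapter 3]. In that case $\mathrm{id}_X$ is compact, so $X$ is finitely generated and projective over $A'$ [WO, §15.4].

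**(F3)** Let $\underline{\mathbb T}$ be the sheaf of continuous circle-valued functions. The exponential sequence gives natural isomorphisms $H^k(T;\underline{\mathbb T})\cong H^{k+1}(T;\mathbb Z)$ for $k\ge1$. Transition functions give $\operatorname{Pic}(T)\cong H^1(T;\underline{\mathbb T})$ [RW, Chapter 4].

We record two consequences. First, (F1) and (F2) give:

> **(1)** The invertible 2-morphisms from a triple $C$ to $1_T$ are the modules $\Gamma(E)$, where $E$ has no zero fibre and $C$ acts through an isomorphism of triples $C\cong\Gamma(\operatorname{End}E)$.

Second, the natural map from the *algebraic* tensor product $\Gamma(E)\odot_{C(T)}\Gamma(F)$ to $\Gamma(E\otimes F)$ is bijective. This is clear for trivial bundles and passes to summands. The map preserves inner products. For matrix bundles it is a $*$-isomorphism, so the algebraic tensor product is already a C\*-algebra and has the universal property of $\otimes_T$. Thus

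$$\Gamma(E)\otimes_{C(T)}\Gamma(F)\cong\Gamma(E\otimes F),\qquad \Gamma(\mathcal A)\otimes_T\Gamma(\mathcal B)\cong\Gamma(\mathcal A\otimes\mathcal B).\tag{2}$$

## 3. Invertible 1-morphisms are matrix bundles

**Proposition 1.** *Let $(A,\phi,\psi):S\to T$ be invertible. Then $\phi$ and $\psi$ are isomorphisms onto $Z(A)$. Moreover, $A\cong\Gamma(\mathcal A)$ for a matrix bundle $\mathcal A$ on $S$, with $\phi(f)$ corresponding to $f1$.*

*Proof.* Let $(B,\mu,\nu)$ be an inverse. By (1), we may identify

$$A\otimes_TB=\Gamma(\operatorname{End}E),\qquad \phi(f)\otimes1=f1=1\otimes\nu(f),$$

where $E$ is a bundle on $S$ with no zero fibre. Hence $\phi$ and $\nu$ are injective. By symmetry, so are $\mu$ and $\psi$.

*Step 1: the factors embed.* Let $\lambda$ be an irreducible representation of $A$. By Schur's lemma, there is $t\in T$ with $\lambda\psi(f)=f(t)1$ for all $f$. Since $\mu$ is injective, $\mu(f)\mapsto f(t)$ is a state on $\mu(C(T))$. Extend it to a state on $B$, with GNS representation $\rho$.

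The operator $\rho\mu(f)-f(t)1$ kills the cyclic vector and commutes with $\rho(B)$, so it is zero. Therefore $\lambda\otimes\rho$ is a representation of $A\otimes_TB$, and it sends $a\otimes1$ to $\lambda(a)\otimes1$. Irreducible representations separate the points of $A$, so $a\mapsto a\otimes1$ is injective.

The same argument applies to either factor of either composite. In particular, $A$ and $B$ are commuting subalgebras that generate $\Gamma(\operatorname{End}E)$.

*Step 2: the centre.* An element of $Z(A)$ commutes with both $A$ and $B$. Hence

$$Z(A)\subseteq Z(\Gamma(\operatorname{End}E))=C(S)1=\phi(C(S)).$$

So $\phi$ maps onto $Z(A)$. Using $B\otimes_SA$ instead gives the same conclusion for $\psi$.

*Step 3: the fibres.* Let $A_s,B_s\subseteq\operatorname{End}E_s$ be the images of $A,B$ under evaluation at $s$. These $*$-algebras commute and generate $\operatorname{End}E_s$. They therefore have scalar centres, and so are full matrix algebras. The multiplication map $A_s\otimes B_s\to\operatorname{End}E_s$ is onto and has simple domain, so

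$$\dim A_s\cdot\dim B_s=(\dim E_s)^2.$$

Sections that are linearly independent at a point remain so nearby. Thus neither factor on the left can drop near a given point. Their product is locally constant, so both are locally constant.

The $A_s$ therefore form a vector subbundle $\mathcal A\subseteq\operatorname{End}E$, with local frames consisting of elements of $A$. Since $A$ contains $C(S)1$, a partition of unity gives $A=\Gamma(\mathcal A)$.

*Step 4: local triviality as algebras.* Fix $s_0$, with $A_{s_0}\cong M_r(\mathbb C)$. Choose a self-adjoint $a\in A$ such that $a(s_0)$ is a minimal projection of $A_{s_0}$. Near $s_0$ the spectrum of $a(s)$ omits $1/2$, so $p(s)=\chi_{(1/2,\infty)}(a(s))\in A_s$ is a continuous family of projections.

Right multiplication by $p$ is an idempotent bundle map. Its image $\mathcal Ap$ is thus a vector bundle, of rank $r$ near $s_0$. Give it the metric $\operatorname{tr}(x^*y)$. Left multiplication $\mathcal A\to\operatorname{End}(\mathcal Ap)$ is, on each fibre, a unital $*$-homomorphism between copies of $M_r(\mathbb C)$, so it is an isomorphism. A local orthonormal frame of $\mathcal Ap$ now trivializes $\mathcal A$. ∎

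## 4. Proof of the theorem

The following classical statement is proved in Section 5.

**Proposition 2.** *Matrix bundles on $T$ have an isomorphism invariant $\delta(\mathcal A)\in H^3(T;\mathbb Z)$, natural under pullback, such that:*

- *(i) $\delta(\mathcal A\otimes\mathcal B)=\delta(\mathcal A)+\delta(\mathcal B)$;*
- *(ii) $\delta(\mathcal A)=0$ if and only if $\mathcal A\cong\operatorname{End}E$ for a vector bundle $E$;*
- *(iii) the values of $\delta$ are exactly the torsion classes.*

**Proof of (a).** For a homeomorphism $\Phi:T\to S$, put $H_\Phi=(C(T),\Phi^*,\mathrm{id})$, where $\Phi^*f=f\circ\Phi$. Whenever the composites are defined, multiplication gives

$$H_\Phi\otimes(A,\phi,\psi)\cong(A,\phi\Phi^*,\psi),\qquad (A,\phi,\psi)\otimes H_{\Phi^{-1}}\cong(A,\phi,\psi\Phi^*).\tag{3}$$

In particular $H_\Phi\otimes H_\Psi\cong H_{\Phi\circ\Psi}$, so $H_\Phi$ is invertible.

Conversely, let $(A,\phi,\psi):S\to T$ be invertible. By Proposition 1 and Gelfand duality, there is a unique homeomorphism $\Phi_A:T\to S$ such that

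$$\phi(f)=\psi(f\circ\Phi_A)\quad\text{for all }f\in C(S).$$

**Proof of (b).** Take $S=T$. If $X:A\Rightarrow A'$ is invertible, then for $x\in X$,

$$\phi(f)x=x\phi'(f)=x\psi'(f\circ\Phi_{A'})=\psi(f\circ\Phi_{A'})x.$$

Since $A$ acts faithfully, $\Phi_A=\Phi_{A'}$. In a composite $A\otimes_TB$ of invertible 1-morphisms,

$$\phi(f)\otimes1=1\otimes\mu(f\circ\Phi_A)=1\otimes\nu(f\circ\Phi_A\circ\Phi_B).$$

Thus $A\mapsto\Phi_A$ is a homomorphism $\pi_1\to\operatorname{Homeo}(T)$, split by $\Phi\mapsto H_\Phi$. Its kernel $N$ consists of the invertible classes with $\phi=\psi$.

Write $[\mathcal A]$ for the equivalence class of the 1-morphism $\Gamma(\mathcal A)$. By Proposition 1, every element of $N$ has this form. By (2), $[\mathcal A][\mathcal B]=[\mathcal A\otimes\mathcal B]$. By (1), (F1) and Proposition 2(ii), $[\mathcal A]=1$ if and only if $\delta(\mathcal A)=0$.

Given any matrix bundle $\mathcal B$, use Proposition 2(iii) to choose $\mathcal C$ with $\delta(\mathcal C)=-\delta(\mathcal B)$. Then $[\mathcal C]$ is a two-sided inverse of $[\mathcal B]$. Hence $[\mathcal B]\in N$, and

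$$[\mathcal A]=[\mathcal B]\iff[\mathcal A\otimes\mathcal C]=1\iff\delta(\mathcal A)=\delta(\mathcal B).$$

So $\delta$ induces an isomorphism $N\cong H^3_{\rm tor}(T;\mathbb Z)$.

By (3), conjugating $\Gamma(\mathcal A)$ by $H_\Phi$ replaces both central maps by $f\mapsto(f\circ\Phi)1$. The map $a\mapsto a\circ\Phi^{-1}$ identifies the result with $\Gamma((\Phi^{-1})^*\mathcal A)$. This gives the stated semidirect product.

**Proof of (c).** By (1), the invertible 2-morphisms $1_T\Rightarrow1_T$ are the modules $\Gamma(E)$ for which the scalar map $C(T)\to\Gamma(\operatorname{End}E)$ is an isomorphism. This says exactly that $E$ is a line bundle. By (F1), two such modules are 3-isomorphic exactly when the bundles are isomorphic, whatever their metrics. By (2), composition is the tensor product. Hence $\pi_2\cong\operatorname{Pic}(T)$, which is $H^2(T;\mathbb Z)$ by (F3).

**Proof of (d).** The bimodule endomorphisms of $C(T)$ are the multiplication operators. All are adjointable, and the invertible ones form $C(T)^\times$.

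**Proof of (e).** Let $(A,\phi,\psi)$ represent $(\omega,\Phi)$, so that $\Phi_A=\Phi$. Choose an inverse $B$ and an invertible 2-morphism $Y:A\otimes_TB\Rightarrow1_T$. Suppressing unitors, the action on $\pi_2$ is defined by

$$X\longmapsto Y^{-1}\otimes(\mathrm{id}_A\otimes_TX\otimes_T\mathrm{id}_B)\otimes Y.$$

The action on $\pi_3$ is the corresponding operation on bimodule maps.

Let $X=\Gamma(L)$ and $X'=\Gamma((\Phi^{-1})^*L)$. Since $\psi(f)=\phi(f\circ\Phi^{-1})$, the formula $a\otimes x\mapsto(x\circ\Phi^{-1})\otimes a$ respects the balancing relations and the inner products. It defines an isomorphism of correspondences

$$\mathrm{id}_A\otimes_TX\cong X'\otimes_T\mathrm{id}_A.$$

By the interchange law, the action sends $X$ to $X'\otimes_T(Y^{-1}\otimes Y)\cong X'$. By naturality in (F3), this is also pullback along $\Phi^{-1}$ on $H^2$.

Finally, $f\in\pi_3$ induces multiplication by $\psi(f)\otimes1=\phi(f\circ\Phi^{-1})\otimes1$ on $A\otimes_TB$. The bimodule $Y$ intertwines this with multiplication by $f\circ\Phi^{-1}$. ∎

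## 5. An elementary proof of Proposition 2

### 5.1. The invariant

We use the usual refinement principle for Čech cochains on a finite open cover $(U_i)$ of $T$. Suppose the components of a cochain locally have a property inherited by restrictions. Then, on a finite refinement, each component has that property on its whole domain. The properties we need are being constant, having a continuous $n$th root, and lifting from $\mathrm{PU}(r)$ to $\mathrm U(r)$.

To see this, choose closed sets $F_i\subseteq U_i$ whose interiors cover $T$. Give each $t$ an index $i(t)$ and an open neighbourhood $N_t\subseteq F_{i(t)}$. Make $N_t$ so small that it misses every $F_j$ not containing $t$, and that every component defined at $t$ is defined and has the property on $N_t$. If $N_t$ meets $N_u$, then $t\in F_{i(u)}$. So any finite subcover of $(N_t)$ works.

Let $c$ be a circle-valued 2-cocycle, so that $c_{ijk}c_{ikl}=c_{jkl}c_{ijl}$. A *$c$-twisted bundle* $V$ is a family of continuous maps $g_{ij}:U_i\cap U_j\to\mathrm U(r_i)$ satisfying

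$$g_{ij}g_{jk}=c_{ijk}\,g_{ik}.$$

Here the ranks satisfy $r_i\ge1$, and $r_i=r_j$ whenever $U_i$ meets $U_j$. Direct sums of $c$-twisted bundles are $c$-twisted, and tensor products multiply the twists. A $1$-twisted bundle is a system of transition functions for an ordinary vector bundle.

The maps $\operatorname{Ad}g_{ij}$ define a matrix bundle $\operatorname{End}V$. Every matrix bundle arises in this way: refine a trivializing cover and lift the transition functions to unitaries. The resulting $c$ is scalar, and is a cocycle by associativity. Define

$$\delta(\operatorname{End}V)=[c]\in H^2(T;\underline{\mathbb T})\cong H^3(T;\mathbb Z).$$

This is well defined. On a suitable common refinement, an isomorphism $\operatorname{End}V\cong\operatorname{End}V'$ is given by maps $\operatorname{Ad}h_i$. Then $g'_{ij}=a_{ij}h_ig_{ij}h_j^{-1}$ with $a_{ij}$ scalar. Thus $c'=c\,\partial a$, where $(\partial a)_{ijk}=a_{ij}a_{jk}a_{ik}^{-1}$.

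Naturality, (i), and $\delta(\operatorname{End}E)=0$ are immediate. If $[c]=0$, then $c=\partial a$ after refinement. The functions $a_{ij}^{-1}g_{ij}$ then define a vector bundle $E$ with $\operatorname{End}E\cong\operatorname{End}V$. This proves (ii).

If $d\ge1$ is a common multiple of the $r_i$, then $c^d=\partial a$ for $a_{ij}=(\det g_{ij})^{d/r_i}$. So every value of $\delta$ is torsion.

### 5.2. Every torsion class occurs

**Bundles on spheres.** Recall that a rank $r$ bundle $F$ on $S^k$, with $k\ge1$, is classified by its clutching function in $\pi_{k-1}\mathrm U(r)$ [Ha, §1.2]. Let $\kappa(F)$ be its image in the abelian group $\varinjlim_r\pi_{k-1}\mathrm U(r)$. For bundles of constant rank on $S^0$, put $\kappa=0$. Then

$$\kappa(F\oplus G)=\kappa(F)+\kappa(G),\qquad \kappa(F\otimes G)=\operatorname{rk}(G)\,\kappa(F)+\operatorname{rk}(F)\,\kappa(G).\tag{4}$$

Indeed, $g\oplus h=(g\oplus1)(1\oplus h)$ and $g\otimes h=(g\otimes1)(1\otimes h)$. Pointwise multiplication adds homotopy classes, and permuting a basis does not change them.

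Moreover, *if $\kappa(F)=0$ and $\operatorname{rk}F\ge k$, then $F$ is trivial.* For $k\ge1$ this follows from the fibrations $\mathrm U(r)\to\mathrm U(r+1)\to S^{2r+1}$, because $\pi_kS^{2r+1}=0$ for $r\ge k$. For $k=0$ it is obvious.

**Reduction to a finite complex.** Suppose $n[c]=0$ with $n\ge1$. After refinement, $c^n=\partial a$ and $a=e^n$ for circle-valued cochains $a,e$. Replacing $c$ by $c/\partial e$ gives $c^n=1$. After one more refinement, each $c_{ijk}$ is a *constant* $n$th root of unity.

Let $K$ be the geometric nerve of the cover, and let $O_i\subseteq K$ be the open star of the vertex $i$. The same constants form a cocycle on $(O_i)$. A partition of unity gives a map $u:T\to K$ with $u^{-1}(O_i)\subseteq U_i$. It therefore suffices to construct a $c$-twisted bundle on $K$ and pull it back.

We add one simplex at a time, keeping a twisted bundle of constant rank greater than $\dim K$. On the vertices, take $g_{ii}=c_{iii}1_r$ for any $r>\dim K$.

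Now let $V=(g_{ij})$ be such a bundle, of rank $r$, on a subcomplex $Y$ containing the vertices. Let $\sigma$ be a simplex not in $Y$ with $\partial\sigma\subseteq Y$. We construct a twisted bundle on $Y\cup\sigma$.

**The obstruction.** Only the stars of vertices of $\sigma$ meet $\sigma$. Fix one such vertex $v$, and put $b_{ij}=c_{vij}$ for vertices $i,j$ of $\sigma$. Then

$$b_{ij}b_{jk}=c_{ijk}b_{ik},\qquad b_{ij}^n=1.$$

So the functions $b_{ij}^{-1}g_{ij}$ define an ordinary vector bundle $V_\sigma$ on the sphere $\partial\sigma$.

*If $V_\sigma$ is trivial, then $V$ extends over $\sigma$.* Indeed, in that case $g_{ij}=b_{ij}h_ih_j^{-1}$ on $\partial\sigma$, for continuous maps $h_i:O_i\cap\partial\sigma\to\mathrm U(r)$. Radial projection from the barycentre of the face opposite $i$ retracts $O_i\cap\sigma$ onto $O_i\cap\partial\sigma$. Hence each $h_i$ extends to $O_i\cap\sigma$, and the same formula extends the $g_{ij}$.

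**Cancelling the obstruction.** Put $x=\kappa(V_\sigma)$. Since $c^n=1$, the tensor power $V^{\otimes n}$ is an ordinary vector bundle on $Y$. Choose a bundle $W$ on $Y$, of constant rank $w\ge1$, such that $V^{\otimes n}\oplus W$ is trivial. The stars $O_i\cap Y$ are contractible, so $W$ has transition functions on this same cover.

Since $b_{ij}^n=1$, the restriction of $V^{\otimes n}$ to $\partial\sigma$ is $V_\sigma^{\otimes n}$. By (4),

$$\kappa(W|_{\partial\sigma})=-nr^{n-1}x.$$

Define

$$V'=\bigl(V\otimes W^{\otimes w}\bigr)\oplus V^{\oplus m},\qquad m=w^w(nr^n-1)\ge0.\tag{5}$$

This is a $c$-twisted bundle on $Y$ of constant rank at least $r$, and

$$V'_\sigma=\bigl(V_\sigma\otimes(W|_{\partial\sigma})^{\otimes w}\bigr)\oplus V_\sigma^{\oplus m}.$$

Applying (4) again gives

$$\kappa(V'_\sigma)=w^wx+r\,w^w\,\kappa(W|_{\partial\sigma})+mx=\bigl(w^w-nr^nw^w+m\bigr)x=0.$$

The rank of $V'_\sigma$ exceeds $\dim K$, so $V'_\sigma$ is trivial. Hence $V'$ extends to $Y\cup\sigma$.

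After finitely many steps we obtain a $c$-twisted bundle on $K$. This proves (iii), and completes the proofs of Proposition 2 and the theorem. ∎
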